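\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[The Bogomolov-Positselski property via cocycles]{The Bogomolov-Positselski property for pro-$\ell$ groups of elementary type, via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadrelli and Weigel proved that oriented pro-$\ell$ groups of elementary type have the Bogomolov-Positselski property. We give a short proof of this theorem from Shapiro's lemma, the universal property of free products, and the duality which defines the orientation of a Demushkin group. It needs no pro-$\ell$ trees, no Kurosh-type subgroup theorem, no Koszul algebras and no structure theory of Kummerian groups. For $\ell=2$ it also removes the assumption that the orientation takes values in $1+4\Z_2$.
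\end{abstract}

\subjclass[2020]{Primary 12G05; Secondary 20E18, 20J06, 12F10}
\keywords{Oriented pro-$\ell$ groups, Bogomolov's Conjecture, Elementary Type Conjecture, Shapiro's lemma}

\maketitle

\section{Introduction}

Fix a prime $\ell$. An {\sl oriented pro-$\ell$ group} is a pair $(G,\theta)$, where $G$ is a pro-$\ell$ group and $\theta\colon G\to1+\ell\Z_\ell\subseteq\Z_\ell^\times$ is a continuous homomorphism. The motivating example is the maximal pro-$\ell$ Galois group $G_\K(\ell)$ of a field $\K$ containing a primitive $\ell$-th root of unity, with its cyclotomic character $\theta_\K$. Write $\sqrt[\ell^\infty]{\K}$ for the field generated over $\K$ by all roots of $\ell$-power degree of all elements of $\K$. Building on a conjecture of F.~Bogomolov \cite{bogo}, L.~Positselski proposed the following in \cite{pos}.

\begin{conj}\label{conj}
If $\K$ contains a primitive $\ell$-th root of unity, and $\sqrt{-1}$ when $\ell=2$, then the maximal pro-$\ell$ Galois group of $\sqrt[\ell^\infty]{\K}$ is free.
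\end{conj}

The group-theoretic form of the conjecture involves two closed subgroups of $\ker(\theta)$, introduced in \cite{eq} and \cite{qw} respectively:
\begin{align*}
K_\theta(G)&=\overline{\bigl\langle\, h^{-\theta(g)}ghg^{-1}\mid g\in G,\ h\in\ker(\theta)\,\bigr\rangle},\\
I_\theta(G)&=\overline{\bigl\langle\, h\in\ker(\theta)\mid h^{\ell^k}\in K_\theta(G)\text{ for some }k\geq0\,\bigr\rangle}.
\end{align*}
The quotient $G/I_\theta(G)$ is called the maximal $\theta$-abelian quotient of $G$. Following C.~Quadrelli and Th.~Weigel \cite{qw}, one says that $(G,\theta)$ has the {\sl Bogomolov-Positselski property} if $I_\theta(G)$ is a free pro-$\ell$ group and lies in the Frattini subgroup $\Phi(G)$.

The oriented pro-$\ell$ groups of {\sl elementary type} are built from procyclic groups and Demushkin groups by free products and by semidirect products with free abelian groups (cf.\ \S\ref{ss:et}). I.~Efrat's Elementary Type Conjecture \cite{efrat,survey} predicts that $(G_\K(\ell),\theta_\K)$ is of this kind whenever $G_\K(\ell)$ is finitely generated. The purpose of this note is to give a simple proof of \cite[Theorem~1.2]{qw}:

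\begin{thm}\label{thm:main}
If $(G,\theta)$ is of elementary type, then $I_\theta(G)$ is a free pro-$\ell$ group contained in $\Phi(G)$.
\end{thm}

For $\ell=2$, the proof in \cite{qw} assumes that $(G,\theta)$ is {\sl torsion-free}, i.e., that $\theta(G)\subseteq1+4\Z_2$, and so excludes the group of order $2$ from the building blocks. We need neither restriction. Accordingly, $\sqrt{-1}$ does not appear in the application to fields.

\begin{cor}\label{cor:fields}
Let $\K$ contain a primitive $\ell$-th root of unity. If $(G_\K(\ell),\theta_\K)$ is of elementary type, then the maximal pro-$\ell$ Galois group of $\sqrt[\ell^\infty]{\K}$ is free.
\end{cor}

We know of two earlier proofs of Theorem~\ref{thm:main}, both for torsion-free pairs. In the original one, most of the work concerns a free product $G=G_1\amalg G_2$, which is treated as a special case of an amalgam \cite[\S5.2]{qw}. The theory of Kummerian groups and of self-isolated subgroups is used to compute $G_i\cap K_\theta(G)$. Then $K_\theta(G)$ is made to act on a pro-$\ell$ tree and is decomposed by a theorem of O.~Mel'nikov \cite{mel}. The second proof combines Positselski's Koszulity criterion \cite{pos} with J.~Feuerpfeil's theorem \cite{feu} that groups of elementary type satisfy its hypothesis.

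Our proof also follows the inductive definition of the class, with two changes. First, the induction is run on the common zero set $N_\theta(G)$ of the $1$-cocycles $G\to\Z_\ell(1)$. This subgroup contains $I_\theta(G)$, and no more about their relation is needed. Since cocycles on free factors can be prescribed independently, the intersections $G_i\cap N_\theta(G)$ are controlled at once. Second, we never decompose a subgroup. The kernel of a homomorphism $G\to Q$ is free exactly when $H^2(G,C(Q))=0$, where $C(Q)$ is the module of continuous functions $Q\to\F_\ell$ (Lemma~\ref{lem:key}). This condition concerns $G$ itself. It passes to free products by their universal property, and for Demushkin groups it holds by duality.

The individual ideas have antecedents. The lifting of characters to cocycles goes back to J.~Labute \cite{labute}. Efrat and Quadrelli \cite{eq} showed that the common zero set of the cocycles is $K_\theta(G)$ in the finitely generated torsion-free Kummerian case, and that Kummerian groups are closed under the two operations. The splitting argument in Proposition~\ref{prop:kernel} is the classical one for the cohomology of a free product (cf.\ \cite{neu} and \cite[Ch.~IV, \S1]{nsw}). Using functions on a coset space in place of a tree is close in spirit to the wreath product method of L.~Ribes and B.~Steinberg \cite{rs}. The freeness of subgroups of infinite index in Demushkin groups is an exercise of J-P.~Serre \cite[\S I.4.5]{serre}. We prove what we need of these results, and assume only the textbook facts stated in \S\ref{ss:prelim} and \S\ref{ss:dem}.

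\section{Oriented pro-$\ell$ groups}

\subsection{Preliminaries}\label{ss:prelim}
Subgroups are closed, maps are continuous, and the trivial group counts as free. We use the following standard facts, for which see \cite[Ch.~I, \S\S1, 2, 4]{serre}.
\begin{itemize}
\item[(a)] A pro-$\ell$ group $G$ is free if, and only if, $H^2(G,\F_\ell)=0$. Subgroups of free pro-$\ell$ groups are free.
\item[(b)] Cohomology commutes with direct limits, hence with direct sums, of discrete modules. For finite $M$, the group $H^2(G,M)$ classifies the profinite extensions of $G$ by the module $M$.
\item[(c)] For a subgroup $P$ of a profinite group $Q$, the projection $Q\to Q/P$ has a continuous section.
\item[(d)] (Shapiro's lemma.) For a normal subgroup $N$ of $G$, the module of continuous functions $G/N\to\F_\ell$ has the same cohomology over $G$ as $\F_\ell$ has over $N$.
\end{itemize}

\subsection{Cocycles}
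Let $\Z_\ell(1)$ be $\Z_\ell$ with $G$ acting through $\theta$. By a {\sl cocycle} of $(G,\theta)$ we mean a map $c\colon G\to\Z_\ell(1)$ with $c(gh)=c(g)+\theta(g)c(h)$ for all $g,h\in G$. Equivalently,
\[
\rho_c\colon g\longmapsto\begin{pmatrix}\theta(g)&c(g)\\0&1\end{pmatrix}
\quad\text{is a homomorphism into}\quad
\Aff=\begin{pmatrix}1+\ell\Z_\ell&\Z_\ell\\0&1\end{pmatrix}.
\]
Note that $\Aff$ is a pro-$\ell$ group, and that $c\bmod\ell$ is a homomorphism $G\to\F_\ell$. Define the normal subgroup
\[
N_\theta(G)=\bigcap_c\ker(\rho_c)=\{\,g\in\ker(\theta)\mid c(g)=0\text{ for all cocycles }c\,\}.
\]
The induction will carry two conditions on $(G,\theta)$:
\begin{itemize}
\item[(L)] every homomorphism $\chi\colon G\to\F_\ell$ is the reduction of a cocycle;
\item[(F)] $N_\theta(G)$ is a free pro-$\ell$ group.
\end{itemize}

\begin{lem}\label{lem:N}
One has $I_\theta(G)\subseteq N_\theta(G)$. If {\rm(L)} holds, then $N_\theta(G)\subseteq\Phi(G)$. Hence {\rm(L)} and {\rm(F)} together imply the Bogomolov-Positselski property.
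\end{lem}

\begin{proof}
A cocycle $c$ restricts to a homomorphism $\ker(\theta)\to\Z_\ell$, and conjugating matrices gives $c(ghg^{-1})=\theta(g)c(h)$ for $g\in G$ and $h\in\ker(\theta)$. So $c$ vanishes on $K_\theta(G)$, and then on $I_\theta(G)$, because $\Z_\ell$ is torsion-free. Under (L), every homomorphism $G\to\F_\ell$ vanishes on $N_\theta(G)$, and the kernels of these homomorphisms intersect in $\Phi(G)$. The last claim follows from \S\ref{ss:prelim}(a).
\end{proof}

For torsion-free pairs the property is also phrased in \cite[\S3.1]{qw} as ``$(G,\theta)$ is Kummerian and $K_\theta(G)$ is free''. This form follows just as directly. Indeed, $K_\theta(G)\subseteq N_\theta(G)$, and (L) makes all the maps $H^1(G,\Z_\ell(1)/\ell^n)\to H^1(G,\F_\ell)$ surjective, which is the first of the conditions defining ``Kummerian'' in \cite[\S2.3]{qw}.

\section{Free kernels and cohomology}

For a profinite space $X$, let $C(X)$ be the discrete $\F_\ell$-vector space of continuous functions $X\to\F_\ell$. A homomorphism $\varphi\colon G\to Q$ of pro-$\ell$ groups makes $C(Q)$ a discrete $G$-module, by $(gf)(x)=f(x\varphi(g))$. It is essential that $\varphi$ need not be surjective in the next lemma, so that one module serves for $G$ and for all its subgroups.

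\begin{lem}\label{lem:key}
The kernel of $\varphi$ is free if, and only if, $H^2(G,C(Q))=0$.
\end{lem}

\begin{proof}
Put $P=\varphi(G)$ and $Y=Q/P$, and choose a continuous section $s\colon Y\to Q$. The homeomorphism $Y\times P\to Q$, $(y,p)\mapsto s(y)p$, commutes with right multiplication by $P$. Hence $C(Q)\simeq C(Y)\otimes C(P)$ as $G$-modules, with trivial action on $C(Y)\neq0$. In other words, $C(Q)$ is a non-empty direct sum of copies of $C(P)=C(G/\ker(\varphi))$. By Shapiro's lemma, $H^2(G,C(Q))$ is a non-empty direct sum of copies of $H^2(\ker(\varphi),\F_\ell)$. Now apply \S\ref{ss:prelim}(a).
\end{proof}

\begin{prop}\label{prop:kernel}
Let $G=G_1\amalg G_2$ be a free pro-$\ell$ product, and let $N$ be a normal subgroup of $G$. If $N\cap G_1$ and $N\cap G_2$ are free, then so is $N$.
\end{prop}

\begin{proof}
Put $M=C(G/N)$. Lemma~\ref{lem:key}, applied to $G_i\to G/N$, gives $H^2(G_i,M)=0$ for $i=1,2$. By the same lemma, it suffices to show that $H^2(G,M)=0$.

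The module $M$ is the directed union of its finite $G$-submodules. So any class in $H^2(G,M)$ comes from a class $\alpha\in H^2(G,M_0)$ with $M_0$ finite, and after enlarging $M_0$ we may assume that $\alpha$ restricts to zero on $G_1$ and on $G_2$. The extension $E\to G$ with kernel $M_0$ and class $\alpha$ is then a pro-$\ell$ group which admits homomorphic sections over $G_1$ and over $G_2$. These extend to a homomorphism $G\to E$. It is a section, because it is one on both factors. Thus $\alpha=0$.
\end{proof}

\section{Oriented pro-$\ell$ groups of elementary type}

\subsection{Demushkin groups}\label{ss:dem}
An infinite Demushkin group $G$ is a pro-$\ell$ Poincar\'e duality group of dimension $2$. In particular, $H^2(G,\F_\ell)\neq0$. Its dualizing module $D$ is isomorphic to $\Q_\ell/\Z_\ell$ as an abelian group, and there is a natural isomorphism
\begin{equation}\label{eq:dual}
H^2(G,M)^\vee\simeq\Hom_G(M,D)
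\end{equation}
for finite $\ell$-primary $G$-modules $M$, where $^\vee$ denotes the Pontryagin dual (cf.\ \cite[\S I.3.5 and \S I.4.5]{serre}). Passing to the limit, \eqref{eq:dual} holds for all discrete $\ell$-primary $M$. The {\sl canonical orientation} of $G$ is by definition the character through which $G$ acts on $D$.

\begin{prop}\label{prop:dem}
An infinite Demushkin group $G$ with its canonical orientation $\theta$ satisfies {\rm(L)} and {\rm(F)}.
\end{prop}

\begin{proof}
(L) Put $M_n=\Z_\ell(1)/\ell^n$, and let $B$ be the kernel of $M_{n+1}\to M_n$. Every additive map from $B$ or $M_{n+1}$ to $D$ is $G$-equivariant, and $D$ is divisible. So $\Hom_G(M_{n+1},D)\to\Hom_G(B,D)$ is surjective. By \eqref{eq:dual}, the map $H^2(G,B)\to H^2(G,M_{n+1})$ is injective, whence $H^1(G,M_{n+1})\to H^1(G,M_n)$ is surjective. Since coboundaries lift too, every cocycle with values in $M_n$ lifts to $M_{n+1}$. Lifting $\chi\colon G\to\F_\ell=M_1$ step by step gives the required cocycle in the limit.

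(F) Put $N=N_\theta(G)$ and $P=G/N$. We first check that $P$ is infinite. Otherwise each cocycle induces a homomorphism from the finite group $\ker(\theta)/N$ to $\Z_\ell$, which must be zero. Then $N=\ker(\theta)$, so $P$ is a finite subgroup of $\Z_\ell^\times$ and is cyclic. As $N\subseteq\Phi(G)$ by Lemma~\ref{lem:N}, this forces $G\simeq\Z_\ell$, contradicting $H^2(G,\F_\ell)\neq0$.

By Lemma~\ref{lem:key} and \eqref{eq:dual}, it remains to show that every $G$-homomorphism $\mu\colon C(P)\to D$ is zero. The values of $\mu$ lie in the $\ell$-torsion of $D$, where $G$ acts trivially, so $\mu$ is translation invariant. The space $C(P)$ is spanned by the translates of the characteristic functions $1_U$ of the open subgroups $U$ of $P$. As $P$ is infinite, each $U$ has an open subgroup $V$ of index $\ell$. Then $1_U$ is a sum of $\ell$ translates of $1_V$, and $\mu(1_U)=\ell\mu(1_V)=0$.
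\end{proof}

\subsection{Free and semidirect products}
The {\sl free product} of $(G_1,\theta_1)$ and $(G_2,\theta_2)$ is $(G_1\amalg G_2,\theta)$, where $\theta$ extends $\theta_1$ and $\theta_2$.

\begin{prop}\label{prop:free}
If $(G_1,\theta_1)$ and $(G_2,\theta_2)$ satisfy {\rm(L)} and {\rm(F)}, then so does their free product $(G,\theta)$.
\end{prop}

\begin{proof}
Let $c_i$ be a cocycle of $(G_i,\theta_i)$, for $i=1,2$. Then $\rho_{c_1}$ and $\rho_{c_2}$ extend to a homomorphism $G\to\Aff$. Its upper left entry is $\theta$, so its upper right entry is a cocycle of $(G,\theta)$ extending $c_1$ and $c_2$.

Choosing $c_i$ to lift $\chi\vert_{G_i}$ proves (L). Moreover, since every cocycle of $G_i$ extends to $G$, one has $N_\theta(G)\cap G_i\subseteq N_{\theta_i}(G_i)$. These intersections are therefore free, and Proposition~\ref{prop:kernel} gives (F).
\end{proof}

For a free abelian pro-$\ell$ group $A$, the {\sl semidirect product} $A\rtimes(G_0,\theta_0)$ is $(A\rtimes G_0,\theta)$, where $gag^{-1}=a^{\theta_0(g)}$ and $\theta(ag)=\theta_0(g)$ for $a\in A$ and $g\in G_0$.

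\begin{prop}\label{prop:semi}
If $(G_0,\theta_0)$ satisfies {\rm(L)} and {\rm(F)}, then so does $(G,\theta)=A\rtimes(G_0,\theta_0)$.
\end{prop}

\begin{proof}
For a homomorphism $\lambda\colon A\to\Z_\ell$ and a cocycle $c_0$ of $G_0$, put $c(ag)=\lambda(a)+c_0(g)$. This is a cocycle of $G$, since $(ag)(bh)=ab^{\theta_0(g)}\cdot gh$ for $a,b\in A$ and $g,h\in G_0$. Choosing $\lambda$ and $c_0$ to lift $\chi\vert_A$ and $\chi\vert_{G_0}$ proves (L). If $ag\in N_\theta(G)$, then taking $c_0=0$ and varying $\lambda$ gives $a=1$, while taking $\lambda=0$ and varying $c_0$ gives $g\in N_{\theta_0}(G_0)$. So $N_\theta(G)\subseteq N_{\theta_0}(G_0)$, which proves (F).
\end{proof}

\subsection{Pro-$\ell$ groups of elementary type}\label{ss:et}
The oriented pro-$\ell$ groups of {\sl elementary type} are those obtained from
\begin{itemize}
\item[(a)] the trivial group, and $\Z_\ell$ with any orientation,
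\item[(b)] for $\ell=2$, the group of order $2$ with its non-trivial orientation,
\item[(c)] the infinite Demushkin groups with their canonical orientation,
\end{itemize}
by finitely many free products and semidirect products with finitely generated free abelian pro-$\ell$ groups (cf.\ \cite[\S3]{efrat}). This class contains the one considered in \cite[\S5.3]{qw}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:N}, it suffices to prove (L) and (F). In view of Propositions~\ref{prop:dem}, \ref{prop:free} and~\ref{prop:semi}, only (a) and (b) remain, and the trivial group needs no argument. Let $x$ generate $G$. For every $b\in\Z_\ell$, the assignment
\[
x\longmapsto\begin{pmatrix}\theta(x)&b\\0&1\end{pmatrix}
\]
defines a homomorphism $G\to\Aff$. For $G\simeq\Z_\ell$ this is because $\Aff$ is a pro-$\ell$ group, and in case (b) it is because the matrix has order $2$. Taking $b$ to lift $\chi(x)$ gives (L). Finally, $N_\theta(G)$ is contained in $\ker(\theta)$, which is trivial or isomorphic to $\Z_\ell$. This gives (F).
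\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fields}]
Let $\K(\ell)$ be the maximal pro-$\ell$ extension of $\K$, and put $(G,\theta)=(G_\K(\ell),\theta_\K)$ and $\LL=\sqrt[\ell^\infty]{\K}$. Then $\LL\subseteq\K(\ell)$, and $G_\LL(\ell)=\Gal(\K(\ell)/\LL)$ is a subgroup of $\ker(\theta)$. Identify $\Z_\ell(1)/\ell^n$ with the group of $\ell^n$-th roots of unity. By Hilbert's Theorem~90, the reduction modulo $\ell^n$ of a cocycle of $G$ has the form $\sigma\mapsto\sigma(a)/a$ with $a\in\K(\ell)^\times$. Here $a^{\ell^n}$ is fixed by $G$, so $a\in\LL$. Thus every cocycle vanishes on $G_\LL(\ell)$, i.e., $G_\LL(\ell)\subseteq N_\theta(G)$. The latter group is free by the preceding proof, and hence so is $G_\LL(\ell)$.
\end{proof}

\end{document}
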